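\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp threshold for the loss of spatial coherence in nonlocally coupled logistic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a ring of nonlocally coupled logistic maps $f(z)=az(1-z)$ and determine the coupling strength at which its wave-like period-2 profile breaks up. So far this value has been known from simulations and from the estimate $\sigma_*=1-1/(a-2)$. For $3<a\le4$ and all coupling radii $1/4\le r<1/2$ we prove that, in the thermodynamic limit, the profile exists, is unique, and passes from smooth to discontinuous at a single critical coupling strength $\sigma_c$, where it has a cube-root singularity. We find $\sigma_c<\sigma_*$, so the error of the estimate persists for infinitely many nodes. We derive explicit two-sided bounds, which give $0.405<\sigma_c<0.420$ for $a=3.8$ and $r=0.32$, and we obtain the critical line by quadratures for $r=1/4$. For large finite rings we show that $\sigma_c$ marks the onset of spatial chaos near the profile.
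\end{abstract}

\maketitle

\section{Introduction}

Networks of identical units with nonlocal coupling can split into coherent and incoherent domains. Such chimera states were first described for phase oscillators \cite{KUR02,ABR04}. In rings of chaotic maps they appear when the coupling strength $\sigma$ is lowered and a smooth wave-like profile tears apart \cite{OME11,OME12}. Around the tears each unit can choose between two states \cite{OME11,BOG17}, which leads to spatial chaos \cite{CHO95}. The scenario has also been observed in an optical experiment \cite{HAG12}.

The available theory of this transition goes back to Omelchenko, Riemenschneider, H\"ovel, Maistrenko, and Sch\"oll \cite{OME12}. They assumed that a period-2 profile exists and that it breaks at the fixed point $z^*=1-1/a$ of the logistic map. This gives the estimate
\begin{equation}\label{eq:star}
\sigma_*=1-\frac1{a-2},
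\end{equation}
which does not depend on the coupling radius $r$. For $a=3.8$ it equals $0.444$, whereas their simulations with $100$ nodes and $r=0.32$ locate the breakup at $0.40919$. They ascribed the difference to the finite size of the network. The same approximation and the same explanation were later applied to H\'enon maps \cite{SEM15}. Other diagnostics of the transition have been studied numerically \cite{BAT18}.

Rigorous results concern neighboring problems. For scalar nonlocal bistable equations, where a comparison principle holds, the passage from smooth to discontinuous fronts is well understood \cite{BAT97,AND16}. The symmetric period-2 orbit of two coupled quadratic maps is known explicitly \cite{CAR01}. An inhomogeneous 2-cycle of a logistic integrodifference equation has been established with computer assistance in the nonchaotic regime \cite{CHU25}. For the ring of chaotic maps we are not aware of a proof that the profile exists or that it has a sharp threshold.

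In this paper we prove both statements and locate the threshold. The main tool is an inequality between any two profiles, which replaces the missing comparison principle. No small parameter and no simulation is used.

Section~\ref{sec:model} defines the model and the profiles, and Sec.~\ref{sec:transition} states the results. The derivations for the thermodynamic limit are given in Sec.~\ref{sec:analytical}, and finite networks are treated in Sec.~\ref{sec:finite}. Section~\ref{sec:conclusion} contains the conclusions.

\section{Model}\label{sec:model}

\subsection{Coupled logistic maps}

The network of Refs.~\cite{OME11,OME12} is
\begin{equation}\label{eq:map}
z_i^{t+1}=f(z_i^t)+\frac{\sigma}{2P}\sum_{j=i-P}^{i+P}\left[f(z_j^t)-f(z_i^t)\right],\qquad f(z)=az(1-z),
\end{equation}
with indices taken modulo $N$. Its thermodynamic limit $N\to\infty$, $P/N\to r$, is posed on the ring $\mathbb R/\mathbb Z$:
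\begin{equation}\label{eq:cont}
z^{t+1}=(1-\sigma)f(z^t)+\sigma Kf(z^t),\qquad (Kv)(x)=\frac1{2r}\int_{x-r}^{x+r}v(x')\,dx'.
\end{equation}
We write $\langle v\rangle=\int_0^1v\,dx$, $\langle u,v\rangle=\langle uv\rangle$, and $\|v\|^2=\langle v^2\rangle$. Functions that agree almost everywhere are identified. With
\[
\mu=1-\sigma,\qquad\beta=\sigma/\mu,\qquad c=a(a-2)/4,\qquad p=\mu^2c,\qquad\Lambda=1+\beta K,
\]
the variable $w=\mu a(z-1/2)$ obeys $w^{t+1}=\mu c-\Lambda[(w^t)^2]$.

\subsection{Period-2 wave profiles}

Let $z_0$ and $z_1$ be the two snapshots of a bounded period-2 solution of Eq.~(\ref{eq:cont}). We call the solution a \emph{wave profile} if
\begin{equation}\label{eq:class}
z_1(x)=z_0(-x),\qquad z_0>z_1\ \text{ on }(0,\tfrac12),\qquad z_0+z_1>1.
\end{equation}
The snapshots are thus mirror images that cross only at the \emph{nodal points} $x=0$ and $x=1/2$, and they oscillate about a level above the critical point $z=1/2$ of $f$. This is our precise version of the period-2 states with wave number $k=1$. Continuity is not assumed.

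We set $w_0=S+D$ and $w_1=S-D$. Conditions (\ref{eq:class}) say that $S$ is even and positive, and that $D$ is odd and positive on $(0,1/2)$. With $E=S^2+D^2$ and $V=2SD$ the period-2 equations become
\begin{align}
D&=\Lambda V,\label{eq:odd}\\
\Lambda^{-1}S+E&=p.\label{eq:even}
\end{align}
Equivalently, each unit solves the local equations
\begin{equation}\label{eq:local}
(1-2S)D=U,\qquad S+S^2+D^2=H
\end{equation}
in the Lipschitz continuous mean fields
\begin{equation}\label{eq:fields}
U=\beta KV,\qquad H=\mu c-\beta KE=p+\mathcal RS,\qquad\text{where }\mathcal R=1-\Lambda^{-1}.
\end{equation}

\section{Coherence-incoherence transition}\label{sec:transition}

Let $3<a\le4$ and $1/4\le r<1/2$. We will prove the following five statements.

\medskip\noindent(i) \emph{For every $0<\sigma\le\sigma_*$ there is exactly one wave profile.}

\medskip\noindent(ii) \emph{There is exactly one value $\sigma_c=\sigma_c(a,r)$ at which this profile changes its type, and}
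\[
0<\sigma_c<\sigma_*.
\]
\emph{For $\sigma>\sigma_c$ the profile is infinitely differentiable. For $\sigma=\sigma_c$ it is continuous, and}
\begin{equation}\label{eq:cusp}
z_0(x)-z_c\sim Ax^{1/3}\quad(x\to0),\qquad z_c=\frac12+\frac1{2a(1-\sigma_c)},
\end{equation}
\emph{with $A>0$. For $\sigma<\sigma_c$ it jumps at the two nodal points. As $\sigma\uparrow\sigma_c$, the height of the jump lies between two positive multiples of $(\sigma_c-\sigma)^{1/2}$.}

\medskip\noindent(iii) \emph{The value $\sigma_c$ is enclosed by the explicit bounds (\ref{eq:bounds}). In particular, $\sigma_c\to\sigma_*$ as $r\to1/2$, and}
\[
0.405<\sigma_c(3.8,\,0.32)<0.420.
\]

\noindent(iv) \emph{For $r=1/4$ the critical line in the $(a,\sigma)$ plane is given exactly by the quadratures (\ref{eq:exact}).}

\medskip\noindent(v) \emph{Let $\sigma\ne\sigma_c$, let $N$ be a large multiple of $4$, and let $P=rN+O(1)$. Then Eq.~(\ref{eq:map}) has a period-2 orbit within $O(1/N)$ of the profile. If $\sigma<\sigma_c$, there is a $\delta>0$, independent of $N$, such that every assignment of the units in $0<x<\delta$ to the upper or lower branch is realized by a period-2 orbit. This gives at least $2^{\lfloor\delta N\rfloor}$ orbits.}

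\medskip
Since $\sigma_c<\sigma_*$, Eq.~(\ref{eq:cusp}) gives $z_c<z^*$. The profile therefore never breaks at the fixed point of the uncoupled map, and this is why Eq.~(\ref{eq:star}) overestimates the threshold. The interval in (iii) contains the value $0.40919$ reported in Ref.~\cite{OME12} and excludes $0.444$.

By the scaling relation of Ref.~\cite{OME12}, the profiles $z_j(kx)$ solve Eq.~(\ref{eq:cont}) with radius $r/k$. Hence the profile with wave number $k$ at radius $r$ breaks at $\sigma_c(a,kr)$ whenever $1/4\le kr<1/2$.

\section{Analytical results}\label{sec:analytical}

Throughout we have $\sigma\le\sigma_*\le1/2$ and hence $\beta\le1$. We measure the distance from $\sigma_*$ by
\begin{equation}\label{eq:e}
e=p+\frac\sigma2-\frac34=\frac14(\mu a+1)\left[\mu(a-2)-1\right]\ge0,
\end{equation}
which vanishes only at $\sigma=\sigma_*$.

\subsection{Coupling operator}

On the mode $\exp(2\pi inx)$ the operator $K$ has the eigenvalue $K_n=\sin(2\pi nr)/(2\pi nr)\in[-0.22,1]$. Thus $\Lambda$ is positive definite, with eigenvalues $\lambda_n=1+\beta K_n$, and $\Lambda^{-1}\ge\mu$.

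Let $\mathcal E$ and $\mathcal O$ denote the bounded even and odd functions, respectively, that are symmetric about $x=1/4$. They are determined by their values on $(0,1/4)$. Functions in $\mathcal E$ have period $1/2$, and functions in $\mathcal O$ change sign under the shift by $1/2$.

Put $\rho=1/2-r$ and $\gamma=\rho/r\le1$, and let $K_\rho$ be the average over a window of radius $\rho$. The complement of the coupling window is such a window, centered at the opposite point of the ring. Therefore
\begin{equation}\label{eq:Kodd}
(KV)(x)=\frac1{2r}\int_{|x-\rho|}^{x+\rho}V\,dx'\qquad(V\in\mathcal O,\ 0\le x\le\tfrac14),
\end{equation}
and $Kv=(1+\gamma)\langle v\rangle-\gamma K_\rho v$ for $v\in\mathcal E$.

On $\mathcal E$ the operator $\mathcal R$ is the convolution with a kernel $R\in\mathcal E$, whose Fourier coefficients are $R_n=\beta K_n/\lambda_n$ for even $n$. We claim that
\begin{equation}\label{eq:R}
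R\ge0,\qquad\langle R\rangle=\sigma,\qquad\|R\|\le1.35\,\sigma.
\end{equation}
The mean is $R_0=\sigma$. For $r=1/4$ all other $R_n$ vanish. For $r>1/4$ we have $b=\beta\gamma<1$, and the Neumann series gives
\[
\mathcal Rv=\Big(\sigma+\frac b{1-b}\Big)\langle v\rangle-\sum_{m\ge1}b^mK_\rho^mv.
\]
The $1/2$-periodic kernel of $K_\rho$ is bounded by $1/(4\rho)$, and so are those of its powers. Hence
\[
R\ge\sigma-\frac b{1-b}\Big(\frac1{4\rho}-1\Big)=\sigma-\frac{\beta-b}{2(1-b)}\ge\sigma-\frac\beta2\ge0.
\]
The $1/2$-periodic kernel of $K$ equals $1/(2r)$ on a set of measure $4r-1$ and $1/(4r)$ elsewhere. Parseval's identity yields
\begin{equation}\label{eq:parseval}
\sum_{n\ne0,\ n\text{ even}}K_n^2=\frac{(4r-1)(2-4r)}{16r^2}\le\frac18.
\end{equation}
Since $\beta/\lambda_n\le\sigma/(1-1.22\sigma)\le\sigma/0.39$, we obtain $\|R\|^2\le1.822\,\sigma^2$. This proves (\ref{eq:R}).

\subsection{Uniqueness of the profile}

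We call a bounded pair $(S,D)$ \emph{admissible} if it has the parities and signs of a wave profile and solves Eq.~(\ref{eq:odd}). Equation~(\ref{eq:even}) is not required. For every admissible pair and every odd $\psi\in L^2$ we will show that
\begin{equation}\label{eq:ground}
\langle2S\psi^2\rangle\le\langle\psi,\Lambda^{-1}\psi\rangle,\qquad\text{with equality for }\psi=D.
\end{equation}
The argument is a Schur test, and its use for uniqueness is in the spirit of Brezis and Oswald \cite{BRE86}.

Let $\kappa$ be the kernel of $K$. On odd functions, restricted to $(0,1/2)$, $K$ has the symmetric kernel $\kappa(x-x')-\kappa(x+x')$. It is nonnegative because $x-x'$ is closer to $0$ on the ring than $x+x'$. We integrate the inequality
\[
2\varphi(x)\varphi(x')\le\varphi(x)^2\frac{V(x')}{V(x)}+\varphi(x')^2\frac{V(x)}{V(x')}
\]
against this kernel and use $\Lambda V/V=1/(2S)$. For odd $\varphi$ this gives $\langle\varphi,\Lambda\varphi\rangle\le\langle\varphi^2/(2S)\rangle$. With $\varphi=2S\psi$ it follows that
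\[
0\le\langle\Lambda\varphi-\psi,\Lambda^{-1}(\Lambda\varphi-\psi)\rangle\le\langle\psi,\Lambda^{-1}\psi\rangle-\langle2S\psi^2\rangle.
\]
The equality for $\psi=D$ is Eq.~(\ref{eq:odd}).

Now take two admissible pairs with the same $\beta$. Applying (\ref{eq:ground}) to each of them with $\psi=D_1$, and then with $\psi=D_2$, we find
\begin{equation}\label{eq:mono}
\langle S_1-S_2,D_1^2\rangle\ge0\ge\langle S_1-S_2,D_2^2\rangle.
\end{equation}
Define $p_j(x)=\Lambda^{-1}S_j+S_j^2+D_j^2$ and $y=S_1-S_2$. Multiplying $p_1-p_2$ by $y$ and using (\ref{eq:mono}), we arrive at
\begin{equation}\label{eq:compare}
\langle y,\Lambda^{-1}y\rangle+\langle(S_1+S_2)y^2\rangle\le\langle y,p_1-p_2\rangle.
\end{equation}
For two wave profiles $p_1=p_2=p$. Then $S_1=S_2$, and Eq.~(\ref{eq:even}) gives $D_1=D_2$. This proves uniqueness. The argument does not use the restriction $r\ge1/4$.

\subsection{Existence of the profile}\label{sub:existence}

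Let $X$ be the convex set of continuous pairs $(U,H)\in\mathcal O\times\mathcal E$ that satisfy, on $[0,1/4]$,
\begin{equation}\label{eq:box}
0\le U\le U_m=\frac23\sqrt{\frac7{18}+e},\qquad p+\frac\sigma6\le H\le p+\frac\sigma2.
\end{equation}
By Eq.~(\ref{eq:e}) we have $7/12+e\le H\le3/4+e$.

We solve the local equations (\ref{eq:local}) in the form
\[
D=\sqrt{H-S-S^2},\qquad(1-2S)\sqrt{H-S-S^2}=U.
\]
At $S=1/6$ the left-hand side of the second equation is at least $U_m$. It decreases strictly until one of its factors vanishes. Thus there is a unique solution with $1/6\le S\le1/2$ and $D\ge0$, and it depends continuously on $(U,H)$. We extend it to the ring with $S\in\mathcal E$ and $D\in\mathcal O$.

Since $S^2(1-2S)\le1/27$, this solution obeys
\[
V^2\le S^2(1-2S)(3+2S)+4S^2e\le\frac4{27}+e.
\]
We need the strict inequality
\begin{equation}\label{eq:slack}
\beta^2\Big(\frac4{27}+e\Big)<U_m^2=\frac{14}{81}+\frac49e.
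\end{equation}
It is evident for $\beta\le2/3$. For $\beta>2/3$ we use $c\le2$, which gives $e\le(2\mu-1)(\mu+1/4)$ and therefore
\[
\beta^2e\le(1-\beta^2)\,\sigma^2\Big(\frac54-\sigma\Big)\le\frac3{16}(1-\beta^2).
\]
The left-hand side of (\ref{eq:slack}) is then at most $\frac4{27}\cdot\frac49+\frac3{16}\cdot\frac59<0.171<\frac{14}{81}$.

By (\ref{eq:Kodd}), (\ref{eq:R}), and (\ref{eq:slack}), the continuous map
\[
(U,H)\mapsto(\beta KV+\varepsilon\sin2\pi x,\ p+\mathcal RS)
\]
sends $X$ into itself for small $\varepsilon>0$. Its images have a common Lipschitz constant, because $\mathcal RS=\beta K(S-\mathcal RS)$. Schauder's theorem provides a fixed point, whose local solution we denote by $(S_\varepsilon,D_\varepsilon)$. Along a sequence $\varepsilon\to0$ these pairs converge uniformly to a solution $(S,D)$ of Eqs.~(\ref{eq:local}) and (\ref{eq:fields}).

It remains to show that $U>0$ on $(0,1/4]$. Suppose that $U(x)=0$ at such a point. By Eq.~(\ref{eq:Kodd}), $V$ vanishes on $[|x-\rho|,x+\rho]$, and so do $D$ and $U$. Repeating this step, we first reach the point $\rho$ and then cover the whole ring. Thus $D\equiv0$ and $S+S^2=p+\mathcal RS$.

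The minimum $s$ of $S$ then satisfies $s^2+\mu s\ge p\ge1/4+\mu/2$, so that $S\equiv1/2$. On the other hand, the first Fourier component of the fixed point equation reads
\[
\big\langle(1-2\lambda_1S_\varepsilon)\,D_\varepsilon\sin2\pi x\big\rangle=\varepsilon/2>0.
\]
This is impossible if $S_\varepsilon\to1/2$ uniformly, since $\lambda_1>1$ and $D_\varepsilon\sin2\pi x\ge0$.

Statement (i) is proved. We have also found that the wave profile lies in $\mathcal E\times\mathcal O$, that its mean fields satisfy (\ref{eq:box}), and that
\begin{equation}\label{eq:Sbounds}
\tfrac16\le S<\tfrac12\qquad\text{on }(0,\tfrac12).
\end{equation}

\subsection{Shape at the nodal points}

The Jacobian determinant of the map $(D,S)\mapsto(U,H)$ in Eq.~(\ref{eq:local}) is
\[
\Delta=1-4S^2+4D^2=1-(1-\sigma)^2f'(z_0)f'(z_1).
\]
Its vanishing is the breakup condition of Ref.~\cite{OME12}. By (\ref{eq:Sbounds}) we have $\Delta>0$ away from the nodal points. At these points $U=0$, and the type of the profile is decided by the single number
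\begin{equation}\label{eq:g}
g(\sigma)=H(0)-\frac34=p+\langle R,S\rangle-\frac34.
\end{equation}

If $g<0$, then $D(0^+)=0$ and $S(0)<1/2$. The profile is continuous, and $\Delta>0$ on the whole ring. By the inverse function theorem $(S,D)$ is as smooth as $(U,H)$, while by Eq.~(\ref{eq:fields}) the latter pair has one more derivative than the former. Hence the profile is infinitely differentiable.

If $g>0$, then $S(0^+)=1/2$ and $D(0^\pm)=\pm\sqrt g$. The snapshots jump by $2\sqrt g/(\mu a)$.

If $g=0$, then $S(0)=1/2$ and $D(0^+)=0$. Equations (\ref{eq:local}) give
\[
U=\frac4{3+2S}\,D\Big(D^2-H+\frac34\Big).
\]
Here $H-3/4=O(x)$, and $U\sim\beta V(\rho)x/r$ by Eq.~(\ref{eq:Kodd}). It follows that $D^3\sim\beta V(\rho)x/r$ and $S-1/2=O(|x|^{2/3})$, which is Eq.~(\ref{eq:cusp}).

\subsection{Critical coupling strength}

For small $\sigma$ we have $g\ge p-3/4>0$, because $c>3/4$. At $\sigma=\sigma_*$, Eqs.~(\ref{eq:e}), (\ref{eq:R}), and (\ref{eq:Sbounds}) give $g=\langle R,S-1/2\rangle<0$. Statement (ii) therefore follows if, on every compact subinterval of $(0,\sigma_*]$,
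\begin{equation}\label{eq:bilip}
C^{-1}(\sigma'-\sigma)\le g(\sigma)-g(\sigma')\le C(\sigma'-\sigma)\qquad(\sigma<\sigma')
\end{equation}
with some $C>0$. We cannot simply differentiate the profile, since $\Delta$ vanishes at the transition. Instead we use (\ref{eq:compare}).

Let $(S,D)$ be the profile at $\beta$, and mark by a hat all quantities at $\hat\beta=(1-\varepsilon)\beta$, where $\varepsilon>0$ is small. The pair
\[
\tilde S=\frac S{1-\varepsilon(1-2S)},\qquad\tilde D=\Big(1+\frac23\varepsilon\Big)\big[1-\varepsilon(1-2S)\big]D
\]
is exactly admissible at $\hat\beta$. Indeed, $2\tilde S\tilde D=(1+\frac23\varepsilon)V$ and $\hat\Lambda V=D-\varepsilon U$.

We expand in $\varepsilon$, using $\beta\partial_\beta p=-2\sigma p$, $\beta\partial_\beta\mathcal R=\mathcal R(1-\mathcal R)$, and $(1-\mathcal R)S=p-E$. The result is
\begin{align}
\tilde S+\tilde S^2+\tilde D^2&=H+\varepsilon Q+O(\varepsilon^2),&Q&=S(1-4S^2)+2D^2\big(2S-\tfrac13\big),\\
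\hat p+\hat{\mathcal R}\tilde S&=H+\varepsilon\mathcal R\xi+O(\varepsilon^2),&\xi&=p+H-2S^2.\label{eq:expand}
\end{align}
All remainders are uniform in $x$ and $\beta$, by (\ref{eq:box}) and (\ref{eq:R}). Thus $(\tilde S,\tilde D)$ solves Eq.~(\ref{eq:even}) at $\hat\beta$ up to the error $\varepsilon F+O(\varepsilon^2)$, where $F=Q-\mathcal R\xi$.

Put $y=(\tilde S-\hat S)/\varepsilon$ and $\alpha=\mu+1/3$. Since $\tilde S,\hat S\ge1/6$ and $\hat\Lambda^{-1}\ge\mu$, inequality (\ref{eq:compare}) gives $\alpha\|y\|^2\le\langle y,F+O(\varepsilon)\rangle$. Completing the square, we obtain
\[
\Big\|y-\frac F{2\alpha}\Big\|\le\frac{\|F\|}{2\alpha}+O(\varepsilon).
\]
In particular, $\|y\|$ is bounded. We now evaluate Eq.~(\ref{eq:expand}) at $x=0$ and use $\|\hat R-R\|=O(\varepsilon)$:
\begin{equation}\label{eq:dg}
\frac{\hat g-g}\varepsilon=\langle R,\xi\rangle-\langle R,y\rangle+O(\varepsilon)\ge\langle R,\xi\rangle-\frac{\langle R,F\rangle+\|R\|\,\|F\|}{2\alpha}-O(\varepsilon).
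\end{equation}

It remains to estimate the right-hand side. From (\ref{eq:box}) and (\ref{eq:Sbounds}) we have $\xi_-\le\xi\le\xi_+$ with
\[
\xi_-=1+2e-\frac{5\sigma}6,\qquad\xi_+=\frac{13}9+2e-\frac\sigma2.
\]
Moreover, $D^2\le3/4+e-S-S^2$ gives
\[
0\le Q\le(1-2S)\Big(4S^2+\frac{11}3S-\frac12\Big)+\frac43e\le\frac25+\frac43e,
\]
since the maximum of the cubic on $[1/6,1/2]$ is $0.390$ to three decimals. Hence
\[
-\sigma\xi_+\le F\le F_+=\frac25+\frac43e-\sigma\xi_-.
\]
By (\ref{eq:R}), the right-hand side of (\ref{eq:dg}) is at least $\sigma\min(M_1,M_2)/(2\alpha)-O(\varepsilon)$, where
\begin{align*}
M_1&=2\alpha\xi_--F_+-1.35\,\sigma\xi_+
=\Big(\frac83-\sigma\Big)\Big(1-\frac{5\sigma}6\Big)-\frac25-1.35\,\sigma\Big(\frac{13}9-\frac\sigma2\Big)+(4-4.7\sigma)e,\\
M_2&=2\alpha\xi_--2.35F_+=\Big(\frac83+0.35\sigma\Big)\xi_--0.94-\frac{47}{15}e.
\end{align*}
For $\sigma\le1/2$ both expressions increase with $e$. At $e=0$, $M_1$ decreases with $\sigma$ and exceeds $0.057$ at $\sigma=1/2$, while $M_2\ge\frac83\cdot\frac7{12}-0.94>0.6$.

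Thus $\hat g-g$ is bounded below by $\sigma\varepsilon/50-O(\varepsilon^2)$ and above by $O(\varepsilon)$. Summing over a partition of $[\sigma,\sigma']$ and letting its mesh tend to zero yields (\ref{eq:bilip}). Hence $g$ has exactly one zero $\sigma_c$, and statement (ii) is proved.

\subsection{Explicit bounds}

The constant $S_0=1/(2\lambda_1)$ and the function $\sin2\pi x$ form an admissible pair. Replacing $S$ by $S_0$ in Eq.~(\ref{eq:g}) gives the approximation
\[
g_0=(1-\sigma)^2\,\frac{a(a-2)}4+\frac\sigma{2(1+\beta K_1)}-\frac34.
\]
To bound its error, put $y=S-S_0$, $\bar y=\langle y\rangle$, and $y_2=\langle y\cos4\pi x\rangle$. Let $\lambda_-$ be the infimum of $\lambda_n$ over odd $n\ge3$, and $\lambda_+$ the supremum over even $n\ge2$.

Inequality (\ref{eq:ground}) with $\psi=\sin2\pi x$ and with $\psi=\operatorname{sgn}\sin2\pi x$ gives, respectively,
\[
\bar y\le y_2,\qquad\bar y\le Y=\frac12\Big(1-\frac8{\pi^2}\Big)\Big(\frac1{\lambda_-}-\frac1{\lambda_1}\Big).
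\]
Next, (\ref{eq:mono}) gives $\langle y,D^2\rangle\ge0$. By Eq.~(\ref{eq:even}),
\[
D^2=d_0-\Lambda^{-1}y-(S+S_0)y,\qquad d_0=p-\mu S_0-S_0^2>0.
\]
Therefore $\bar y\ge0$ and
\[
\alpha_0\|y-\bar y\|^2\le d_0\bar y,\qquad\alpha_0=\frac1{\lambda_+}+S_0+\frac16.
\]

We split the kernel as $R=\sigma+2R_2\cos4\pi x+R_>$, where $R_2\le0$ because $1/4\le r<1/2$. Then
\[
g-g_0=\sigma\bar y+\langle R-\sigma,y-\bar y\rangle=\sigma\bar y+2R_2y_2+\langle R_>,y-\bar y\rangle.
\]
We apply the Cauchy-Schwarz inequality to both forms. In the first we minimize over $\bar y\ge0$, and in the second we use $\bar y\le y_2$ and $\bar y\le Y$. This gives
\begin{equation}\label{eq:bounds}
-\frac{d_0\left(2R_2^2+\|R_>\|^2\right)}{4\sigma\alpha_0}\le g-g_0\le\max(\sigma+2R_2,0)\,Y+\|R_>\|\sqrt{\frac{d_0Y}{\alpha_0}}.
\end{equation}
Since $g$ is decreasing, the sign of $g$ at any $\sigma$ tells on which side $\sigma_c$ lies. As $r\to1/2$, we have $g_0\to e$, and the left-hand side of (\ref{eq:bounds}) tends to zero by Eq.~(\ref{eq:parseval}). Hence $\sigma_c\to\sigma_*$.

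For $r=0.32$ we have $K_1=0.45002$ and $K_2=-0.19161$. For all $n\ge3$ we have $-0.0585\le K_n\le0.1222$, which follows from the values for $n\le8$ and from $|K_n|\le1/(2\pi nr)$. Equation~(\ref{eq:parseval}) then gives $\|R_>\|\le0.2228\,\beta/(1-0.0585\beta)$. For $a=3.8$ the terms in (\ref{eq:bounds}) take the following values.
\begin{center}
\begin{tabular}{ccccccccc}
\hline
$\sigma$&$S_0$&$g_0$&$R_2$&$d_0\le$&$\alpha_0\ge$&$\|R_>\|\le$&$Y\le$&error bound\\
\hline
$0.405$&$0.3828$&$0.0104$&$-0.150$&$0.232$&$1.47$&$0.158$&$0.0262$&$g-g_0\ge-0.0069$\\
$0.420$&$0.3771$&$-0.0164$&$-0.161$&$0.215$&$1.46$&$0.169$&$0.0275$&$g-g_0\le0.0135$\\
\hline
\end{tabular}
\end{center}
Thus $g(0.405)>0>g(0.420)$, which proves statement (iii). The zero of the closed-form approximation $g_0$ lies at $\sigma\approx0.411$.

\subsection{Exact solution for $r=1/4$}

For $r=1/4$ the kernel is $R\equiv\sigma$, so $H$ is constant, and $H\equiv3/4$ at the transition. In terms of $u=1/2-S$, Eqs.~(\ref{eq:local}) give on $[0,1/4]$
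\[
D=\sqrt{u(2-u)},\qquad U(u)=2u\sqrt{u(2-u)},\qquad V(u)=(1-2u)\sqrt{u(2-u)}.
\]
We now use the quarter-period reduction that Kaplan and Yorke introduced for delay equations \cite{KAP74}. With $v(x)=u(1/4-x)$, the derivative of $U=\beta KV$ becomes the planar system
\[
\frac d{dx}U(u)=4\beta V(v),\qquad\frac d{dx}U(v)=-4\beta V(u).
\]
It conserves $\Phi(u)+\Phi(v)$, where $\Phi'=VU'$, that is,
\[
\Phi(u)=3u^2-\frac{16}3u^3+2u^4.
\]
This function is increasing on $[0,1/2]$. As $x$ runs from $0$ to $1/4$, $u$ increases from $0$ to some value $\tau<1/2$, and $4\beta\,dx=U'(u)\,du/V(v)$.

For $j=0,1$ define
\[
I_j(\tau)=\int_0^\tau\frac{u^j\,(6-4u)\sqrt{u/(2-u)}}{(1-2v)\sqrt{v(2-v)}}\,du,\qquad\Phi(v)=\Phi(\tau)-\Phi(u),\quad0\le v\le\tau.
\]
Then $\beta=I_0$ and $\beta\langle u\rangle=I_1$. Inserting these values into $3/4=\mu^2c+\sigma\langle S\rangle$, we obtain
\begin{equation}\label{eq:exact}
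\sigma_c=\frac{I_0}{1+I_0},\qquad a=1+\sqrt{(2+I_0)^2+4(1+I_0)I_1}.
\end{equation}
Conversely, take any $\tau\in(0,1/2)$ for which this $a$ is at most $4$. Then $I_0<a-3$, so the coupling is below $\sigma_*$, and reversing the steps produces a wave profile with $g=0$. Hence Eq.~(\ref{eq:exact}) parametrizes the critical line, which is statement (iv).

Dropping $I_1$ in Eq.~(\ref{eq:exact}) gives back Eq.~(\ref{eq:star}). For $\tau\to0$ we have $I_0\sim\frac32B(\frac34,\frac34)\tau$ and $I_1\sim\frac32B(\frac54,\frac34)\tau^2$, where $B$ is Euler's beta function. The leading correction to the earlier estimate is therefore
\[
\sigma_*-\sigma_c\sim\frac{\sqrt2\,\pi^2}{24\,\Gamma(3/4)^4}\,(a-3)^2\approx0.258\,(a-3)^2\qquad(a\downarrow3).
\]

\section{Finite networks and spatial chaos}\label{sec:finite}

Let $\sigma\ne\sigma_c$. Then $\Delta$ is bounded away from zero along the profile. The local solution of Sec.~\ref{sub:existence} therefore extends to a smooth function $(S,D)=\Psi(U,H)$ on a neighborhood of the curve $\{(U(x),H(x)):0\le x\le1/4\}$. The mean fields of the profile are a fixed point of the smooth map
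\[
T(U,H)=(\beta KV,\ \mu c-\beta KE)
\]
on $L^\infty(0,1/4)^2$, where $V$ and $E$ are computed from $\Psi$ and extended by symmetry.

The derivative $T'$ at this fixed point is compact, and $1-T'$ is injective. Indeed, an element of its kernel gives variations $s\in\mathcal E$ and $d\in\mathcal O$ with
\[
\Lambda^{-1}d=2Sd+2Ds,\qquad\Lambda^{-1}s+2Ss+2Dd=0.
\]
The first equation and (\ref{eq:ground}) yield $\langle Dsd\rangle\ge0$. Multiplying the second by $s$ then gives $s=0$, and hence $d=0$. By the Fredholm alternative $1-T'$ is invertible.

We identify unit $i$ with the cell $((i-1)/N,i/N)$. Let $K^{(N)}$ assign to each cell the average over its $2P$ neighboring cells. Equation~(\ref{eq:map}) is then Eq.~(\ref{eq:cont}) with $K^{(N)}$ in place of $K$, restricted to functions that are constant on cells. The operator $K^{(N)}$ preserves $\mathcal E$ and $\mathcal O$, and it differs from $K$ by $O(1/N)$ in the operator norm of $L^\infty$.

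Replacing $K$ by $K^{(N)}$ thus changes $T$ by $O(1/N)$ in $C^1$ on a fixed ball. Since $1-T'$ is invertible, the contraction principle gives a fixed point at distance $O(1/N)$. It lies in the range of $K^{(N)}$, so it is constant on cells and defines a period-2 orbit of Eq.~(\ref{eq:map}).

For $\sigma<\sigma_c$ the local equations have a second smooth solution near $(0,H(0))$. It is obtained from $\Psi$ by the symmetry $(U,D)\mapsto(-U,-D)$ and has $D\approx-\sqrt g$. We use this solution instead of $\Psi$ on an arbitrary union $J$ of cells in $(0,\delta)$. The kernels are bounded, so this changes the map by $O(\delta)$ in $C^1$, uniformly in $J$ and $N$.

For small $\delta$ and large $N$ we again obtain a fixed point. On $(0,1/4)$ it has $D<0$ exactly on $J$, so different sets $J$ give different orbits. This proves statement (v). Outside the layers of half-width $\delta$ around the nodal points, neighboring units differ by $O(1/N)$, because the mean fields do. These orbits are the partially coherent states described in Ref.~\cite{OME11}, and their spatial entropy is at least $\delta\ln2$.

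For $\sigma>\sigma_c$ there is no such freedom. A period-2 orbit whose mean fields are uniformly close to those of the profile has $H<3/4$ near the nodal points. There $S>0$ implies $S<1/2$, and the left-hand side of $S+S^2+U^2/(1-2S)^2=H$ is strictly increasing in $S$. Each of these units therefore has only one state with $S>0$.

\section{Conclusion}\label{sec:conclusion}

For nonlocally coupled logistic maps with $3<a\le4$ and $1/4\le r<1/2$, we have proved that the period-2 wave profile is unique and loses coherence at a single coupling strength. At this value it has a cube-root singularity. Below it the profile jumps, and large finite rings have exponentially many partially coherent orbits. The estimate $1-1/(a-2)$ is a strict upper bound on the threshold and becomes exact in the limit of global coupling. We have replaced it by two-sided bounds for all these radii and by an exact formula for $r=1/4$.

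These results concern the existence, uniqueness, and shape of periodic orbits. We have not proved that the orbits attract, and the period doublings reported in Ref.~\cite{OME12} indicate that they do so only in part of the parameter range. For $r<1/4$ our argument gives uniqueness but not the threshold, because it relies on the positivity of $R$. The corresponding problem for time-continuous systems also remains open.

\end{document}
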